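\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{A sharp threshold for convergence to equilibrium of linearly interacting diffusions with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

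\begin{document}
\maketitle

\begin{abstract}
We consider linearly interacting diffusions on $\Z^d$, $d\geq 3$, with values in a convex subset of $\R^k$ and a bounded Lipschitz diffusion coefficient $\sigma$. For $k=1$, such systems converge from ergodic initial laws to an equilibrium which depends only on the mean. For general $k$, a contraction argument gives the same conclusion if $\Lip(\sigma)^2G<1$, where $G$ is the expected time that two independent lineages spend in the same colony. We prove that this bound is sharp for every symmetric migration kernel of finite variance. Given any bound on $\Lip(\sigma)$ above the threshold and any large $k$, we construct a non-degenerate coefficient and a mixing initial law for which neither the law of the process nor its time average converges. The same system has two equilibria with equal mean. The proof combines a pathwise form of the covariance identity with a stability argument of Toom type that tolerates long-range correlations.
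\end{abstract}

\section{Introduction}

\paragraph{Linearly interacting diffusions}
Suppose that a population lives in colonies indexed by $\Z^d$, and that each colony is described by a vector of $k$ type frequencies or masses. Migration pulls this vector towards a weighted average of the other colonies. Reproduction adds noise, whose strength $\sigma$ depends on the current state of the colony. As the drift is linear, the mean $\theta$ is preserved. In dimension $d\geq3$, migration also keeps the variance bounded. It is then natural to expect that the population settles into an equilibrium which remembers $\theta$ and nothing else.

\paragraph{The ergodic theorem}
For $k=1$, this was proved by Cox and Greven \cite{CG94} and by Shiga \cite{Shi92}. If two solutions are driven by the same noise, their expected distance cannot increase, however steep $\sigma$ is. For $k\geq2$ this monotonicity is lost, since noise orthogonal to the difference of the solutions pushes them apart. Ergodic theorems are available for special models with a dual process, such as interacting Fleming--Viot processes \cite{DGV95} and mutually catalytic branching \cite{CKP00}. Swart \cite{Swa00} studied general coefficients on compact convex sets. He describes the long-time limit under the hypothesis that it exists, and proves its existence for recurrent migration under a structural condition on $\sigma$. For transient migration it has, to our knowledge, remained open whether the limit exists in general.

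\paragraph{Weak noise}
One argument survives for every $k$. The mean square distance between two solutions contracts if $\Lip(\sigma)^2G<1$, where $G$ is the collision Green function of the migration. Smallness conditions of this kind underlie the ergodic theory of the nonlinear stochastic heat equation in the continuum (\cite{GL20}, \cite{CE24}, \cite{COTX24}, \cite{JKKM26}). In view of the scalar theorem on the lattice, one might suspect that for bounded $\sigma$ the condition is an artefact of the method.

\paragraph{Aim and motivation of this work}
We show that $\Lip(\sigma)^2G=1$ is the true threshold when the number of components is unrestricted. The result has two consequences.
\begin{enumerate}
\item Convergence in law can fail. This happens for nearest-neighbour migration on $\Z^3$, a smooth, bounded and uniformly elliptic coefficient, and an initial state which is a factor of independent random variables. Averaging over time does not restore convergence.
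\item No ergodic theorem which is uniform in $k$ can improve the constant in the weak noise condition, even for bounded diagonal coefficients. Immediately above the threshold, the mean no longer determines the equilibrium.
\end{enumerate}

\paragraph{Forwards-in-time covariance identity}
The variance in a colony is an integral of the past noise strength against the probability that two lineages are at the same place. This identity is classical (\cite{CG94}, \cite{Swa00}). It can be read off the martingale structure of the forward process, which is also how Wright--Mal\'ecot formulae are obtained without a dual in \cite{For22} and \cite{FW24}. In expectation it does not close, as the noise strength is a nonlinear function of the state. We use a pathwise version. Averaged over a large block of components, it becomes a closed nonlinear equation up to a small martingale.

\paragraph{Erosion}
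We choose $\sigma$ so that this equation has two phases, each of which invades the other along its own direction. Cellular automata with this property go back to Toom \cite{Too80}; see \cite{LR25} for a recent study. Toom's stability theorem does not apply here, because our errors have correlations that decay only polynomially. We use instead a hierarchical argument in the tradition of \cite{GR88} and \cite{BG91}. It requires bounds on the errors only along sparse dyadic patterns, a device from the study of random interlacements (\cite{Szn12}, \cite{Rat15}).

\paragraph{Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:weak} treats weak noise. We construct the coefficient in Section~\ref{sec:construction}, bound the martingale errors in Section~\ref{sec:martingale} and analyse erosion in Section~\ref{sec:erosion}. The main theorem is proved in Section~\ref{sec:proof}. The appendix contains two standard verifications.

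\section{Definition of the model}\label{sec:model}

\paragraph{Migration}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $d\geq3$. The migration kernel $a$ is a symmetric probability distribution on $\Z^d$ with finite variance, whose support generates $\Z^d$.
\end{assumption}

Let $p_t$ be the transition function of the random walk which jumps at rate one according to $a$, and write $P_tu(x)=\sum_yp_t(y-x)u(y)$. We set
\[
G:=\int_0^\infty\sum_yp_t(y)^2\,dt=\int_0^\infty p_{2t}(0)\,dt<\infty .
\]
The probability measure $w(y,dr):=G^{-1}p_r(y)^2dr$ on $\Z^d\times(0,\infty)$ describes where and when two lineages from the origin are together. Its spatial marginal $\kappa$ is symmetric and strictly positive. For a function $h$ on space-time we write
\[
(w*h)(x,t):=\sum_y\int_0^\infty h(x+y,t-r)\,w(y,dr).
\]
On $\Z^d$ we use the maximum norm $|x|$. For $z=(x,t)\in\Z^d\times\R$ we put $\|z\|=\max\{|x|,|t|\}$, and $B(z,r)$ is the closed ball for this norm. Correlations will be controlled by
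\begin{equation}\label{eq:Gamma}
\Gamma(x,t):=\int_0^\infty p_{|t|+2r}(x)\,dr\leq C\big(1+\|(x,t)\|\big)^{-2/5}.
\end{equation}
The inequality is checked in Appendix~\ref{app}.

\paragraph{State space}
Let $K\subset\R^k$ be closed and convex with non-empty interior; $K=\R^k$ is allowed. We use the Euclidean norm on $\R^k$ and the Hilbert--Schmidt norm on matrices. A coefficient $\sigma:K\to\R^{k\times k}$ is \emph{admissible} if it is bounded, Lipschitz continuous and zero on $\partial K$. Its Lipschitz constant is $\Lip(\sigma)$.

\begin{definition}
Let $(B(x))_{x\in\Z^d}$ be independent $k$-dimensional Brownian motions. The system of linearly interacting diffusions with coefficient $\sigma$ is the solution to
\begin{equation}\label{eq:sde}
dX_t(x)=\sum_ya(y-x)\big(X_t(y)-X_t(x)\big)\,dt+\sigma(X_t(x))\,dB_t(x),\qquad x\in\Z^d .
\end{equation}
\end{definition}

Suppose that $X_0$ is independent of $B$ and has bounded second moments. Picard iteration in the mild form
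\begin{equation}\label{eq:mild}
X_t(x)=P_tX_0(x)+\sum_y\int_0^tp_{t-r}(y-x)\,\sigma(X_r(y))\,dB_r(y)
\end{equation}
gives a unique strong solution with locally bounded second moments. It is a translation equivariant function of $(X_0,B)$, and it stays in $K^{\Z^d}$ (see Appendix~\ref{app}).

\paragraph{Initial laws}
For $\theta\in K$, let $\mathcal T_\theta$ be the set of translation invariant laws on $K^{\Z^d}$ with finite second moments under which the averages over $[-n,n]^d$ converge to $\theta$ in $L^2$. It contains every ergodic law with mean $\theta$ and finite second moments. An \emph{equilibrium} is a stationary law of \eqref{eq:sde}. Convergence of laws refers to the product topology.

\section{Main results}\label{sec:results}

\subsection{Convergence under weak noise}
The first statement is the familiar half of the threshold. We include its short proof for completeness.

\begin{proposition}\label{prop:weak}
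Let $\sigma$ be admissible with $\Lip(\sigma)^2G<1$, and let $\theta\in K$. There is an equilibrium $\nu_\theta\in\mathcal T_\theta$ such that the law of $X_t$ converges to $\nu_\theta$ for every initial law in $\mathcal T_\theta$.
\end{proposition}

\subsection{Failure of convergence above the threshold}

\begin{theorem}\label{theo:main}
Let $\Lambda>0$ satisfy $\Lambda^2G>1$. There is $k_0=k_0(a,\Lambda)$ with the following property. For every $k\geq k_0$, every closed convex $K\subset\R^k$ and every interior point $\theta$ of $K$, there exist a continuous function $f:K\to[0,1]$ and an admissible coefficient $\sigma$, diagonal and invertible in the interior of $K$, such that $\Lip(\sigma)\leq\Lambda$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is an initial law in $\mathcal T_\theta$, which is a factor of an i.i.d.\ field and hence mixing, for which
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E f(X_t(0))\,dt\leq\frac18,
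\qquad
\limsup_{T\to\infty}\frac1T\int_0^T\E f(X_t(0))\,dt\geq\frac78 .
\]
In particular, the law of $X_t$ does not converge.
\item There are equilibria $\nu_0,\nu_1\in\mathcal T_\theta$ with
\[
\int f(u(0))\,\nu_0(du)\leq\frac18,\qquad\int f(u(0))\,\nu_1(du)\geq\frac78 .
\]
\end{enumerate}
If $K=\R^k$, then $\sigma$ is infinitely differentiable and uniformly elliptic.
\end{theorem}

\begin{remark}
The number $k_0$ is large, and we do not estimate it. The theorem says nothing about a fixed small number of components, such as $k=2$, or about the critical case $\Lambda^2G=1$. We also do not know whether convergence can fail from a constant or an i.i.d.\ initial state.
\end{remark}

\subsection{Interpretation}
The following description is only meant as a guide to the proof. We split the components into large blocks, arranged in a cycle. The squared distance of one block from its mean determines the noise strength of the next.
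\begin{enumerate}[leftmargin=5\parindent]
\item[Averaging] The squared distance of a large block is close to the $w$-average of its past noise strength. A colony can therefore measure how noisy its surroundings have been.
\item[Relays] Most blocks copy this measurement to the next block. They have slope one, which is exactly the critical Lipschitz constant.
\item[Gates] Every $N$-th block compares the measurement with a threshold and responds with low or high noise. A gate is steep, but its slope is subexponential in $N$. By rescaling the blocks, we spread this slope over the relays at almost no cost.
\item[Plates] The thresholds are chosen so that each phase advances across hyperplanes of its own orientation. A thin plate of one phase can thus take over a much larger volume. Plates of alternating phase and growing size make the law oscillate.
\end{enumerate}

\section{Equilibria and weak noise}\label{sec:weak}

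Let $X,X'$ solve \eqref{eq:sde} with the same Brownian motions, and put $V_t(x)=\E|X_t(x)-X_t'(x)|^2$. By \eqref{eq:mild} and It\^o's isometry,
\begin{equation}\label{eq:difference}
V_t(x)\leq\E|P_t(X_0-X_0')(x)|^2+\Lip(\sigma)^2\sum_y\int_0^tp_{t-r}(y-x)^2\,V_r(y)\,dr .
\end{equation}
Using Jensen's inequality and $p^2\leq p$, and iterating, we obtain
\begin{equation}\label{eq:feller}
V_t\leq e^{\Lip(\sigma)^2t}P_tV_0 .
\end{equation}

\begin{lemma}\label{lem:equilibria}
Let $X$ be a $K^{\Z^d}$-valued process with translation invariant law which solves \eqref{eq:sde} for $t\geq0$. Suppose that for some $t_0\leq0$ and uniformly bounded predictable matrices $\sigma_r(y)$,
\[
X_t(x)=\theta+\sum_y\int_{t_0}^tp_{t-r}(y-x)\,\sigma_r(y)\,dB_r(y).
\]
Then the law of $X_0$ belongs to $\mathcal T_\theta$. The time averages over $[0,T]$ of the laws of $X_t$ are tight, and each limit point as $T\to\infty$ is an equilibrium in $\mathcal T_\theta$.
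\end{lemma}

\begin{proof}
Since $G<\infty$, the Burkholder--Davis--Gundy inequality bounds $\E|X_t(x)|^4$ uniformly in $t$. It\^o's isometry gives
\[
\big|\E\langle X_t(x)-\theta,X_t(y)-\theta\rangle\big|\leq C\,\Gamma(x-y,0).
\]
The first bound yields tightness, and both pass to limit points. By \eqref{eq:Gamma}, the second one implies membership of $\mathcal T_\theta$.

If initial laws with uniformly bounded fourth moments converge weakly, Skorokhod's representation and \eqref{eq:feller} show that the laws at any fixed time converge as well. The Krylov--Bogoliubov argument therefore applies, and limit points are stationary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Lemma~\ref{lem:equilibria}, applied with $X_0\equiv\theta$, provides an equilibrium $\nu_\theta\in\mathcal T_\theta$. Let $X_0'$ have law $\nu_\theta$, and let $X_0$ be independent of it with law in $\mathcal T_\theta$. The spectral measures of $X_0-\theta$ and $X_0'-\theta$ have no atom at the origin, and the Fourier transform of $p_t$ tends to zero everywhere else. Hence the first term in \eqref{eq:difference} vanishes as $t\to\infty$. The function $V_t(x)=V_t$ does not depend on $x$, and it is bounded because $\sigma$ is. It follows that $\limsup V_t\leq\Lip(\sigma)^2G\limsup V_t$, so that $V_t\to0$.
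\end{proof}

\section{Construction of the diffusion coefficient}\label{sec:construction}

\subsection{Choice of parameters}
All parameters in this subsection depend only on $a$ and $\Lambda$.

\paragraph{Number of relays}
Fix $\gamma>1$ with $\gamma^2<\Lambda^2G$. Let $\kappa_N$ be the $N$-fold convolution of $\kappa$, and put
\[
\delta:=\tfrac16\min\{\kappa_N(e_1),\kappa_N(e_2)\}.
\]
We have $\kappa_N(y)\geq\kappa(y)\kappa_{N-1}(0)$. For odd $N$, the value $\kappa_{N-1}(0)$ is the average of $|\hat\kappa|^{N-1}$ over the torus. As $\hat\kappa$ is continuous with $\hat\kappa(0)=1$, it follows that $\delta^{1/N}\to1$ along odd $N$. We fix an odd $N\geq3$ such that
\begin{equation}\label{eq:N}
\gamma^N\geq2/\delta .
\end{equation}

\paragraph{Directions}
Define $\ell_0(y)=y_1$ and $\ell_1(y)=(y_1+\sqrt2\,y_2)/3$. Then $|\ell_i(y)|\leq|y|$ and $\ell_i(e_1)\geq1/3$. On $\Z^d$, the functional $\ell_1$ vanishes only if $y_1=y_2=0$. With $\alpha:=\kappa_N(\ell_0>0)$, symmetry gives, for both signs,
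\begin{equation}\label{eq:halfspaces}
\kappa_N(\pm\ell_0>0)=\alpha\geq6\delta,\qquad
\kappa_N(\pm\ell_1>0)=\alpha+\tfrac12\kappa_N(y_1=0,\,y_2\neq0)\geq\alpha+6\delta .
\end{equation}
This difference between the two directions is the source of the two phases.

\paragraph{Thresholds}
Let $\eta:=\delta/(6N)$. Choose an integer $R\geq1$ such that the restriction $w_R$ of $w$ to $\{|y|\leq R,\ 1/R\leq r\leq R\}$ has mass at least $1-\eta$. Let $c\in(0,1/3]$ be the smallest non-zero value of $|\ell_1(y)|$ for $|y|\leq NR$. Fix an integer $m$ with $(m-2)c\geq NR$, and set
\[
J:=mN,\qquad S:=JR,\qquad\tau_0:=1-3\delta,\qquad\tau_q:=\alpha+3\delta\quad(1\leq q<m).
\]
By \eqref{eq:halfspaces}, $\tau_q+\delta\leq1$ for all $q$.

\paragraph{Scales}
Finally, let
\[
\rho:=SR,\qquad v:=\frac{c}{2S},\qquad A:=4\rho,\qquad H:=\frac{31A}{v},\qquad Q:=10A+3\rho H .
\]
We use the scales $L_n:=\lambda^{(n+1)^2}$, $n\geq0$. Here $\lambda\geq\max\{2S+1,10Q\}$ is so large that the speeds defined by
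\begin{equation}\label{eq:speeds}
v_0:=v,\qquad v_{n+1}:=v_n-6\rho H\,L_n/L_{n+1}
\end{equation}
all exceed $v/2$. Note that $L_{n+1}\geq10QL_n$.

\subsection{The coefficient}
Split the $k$ components into $J$ blocks, indexed by $j\in\Z/J\Z$, of sizes $b_j\geq b:=\lfloor k/J\rfloor\geq1$. We write $u^j$ for the $j$-th block of a vector $u$. For a small $\varepsilon>0$, define
\[
\varepsilon_j:=\varepsilon\gamma^{\,j\bmod N},\qquad s_j(u):=\frac{|u^j-\theta^j|^2}{G\varepsilon_j^2},
\]
where $j\bmod N\in\{0,\dots,N-1\}$. We call $j$ a \emph{gate} if $j=qN$ for some $q$, and a \emph{relay} otherwise.

Let $\Pi(s)=\min\{\max\{s,0\},1\}$, and let $\zeta$ be a smooth probability density supported in $(0,1)$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$ and $0\leq\chi'\leq1$. The response functions are
\[
F_j(s):=\int_0^1\Pi(s-1+\eta r)\zeta(r)\,dr\quad\text{for a relay},\qquad
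F_{qN}(s):=\chi\Big(\frac{s-1-\tau_q}{\delta}\Big).
\]
They are smooth, take values in $[0,1]$ and equal one on $[2,\infty)$. A relay satisfies
\begin{equation}\label{eq:relay}
0\leq F_j'\leq1,\qquad\Pi(s-1)\leq F_j(s)\leq\Pi(s-1)+\eta .
\end{equation}
Put $\varphi(u):=\min\{1,2\dist(u,\partial K)/\dist(\theta,\partial K)\}$, or $\varphi\equiv1$ if $K=\R^k$. With $I_n$ the $n\times n$ identity matrix, we define
\begin{equation}\label{eq:sigma}
\sigma(u):=\varphi(u)\bigoplus_j\varepsilon_j\Big(\frac{1+F_j(s_{j-1}(u))}{b_j}\Big)^{1/2}I_{b_j},
\qquad f(u):=F_0(s_{J-1}(u)).
\end{equation}
This coefficient is admissible, diagonal and invertible in the interior of $K$. It is smooth and uniformly elliptic if $K=\R^k$.

\begin{lemma}\label{lem:lipschitz}
If $\varepsilon$ is small enough, then $\Lip(\sigma)\leq\Lambda$, and $\varphi(u)=1$ whenever $s_j(u)\leq3$ for all $j$.
\end{lemma}

\begin{proof}
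The second claim holds as $\varphi=1$ near $\theta$. For the first, let $g_j(r)=(1+F_j(r^2))^{1/2}$ for $r\geq0$. The derivative $g_j'(r)=rF_j'(r^2)/g_j(r)$ vanishes unless $r^2\leq2$.

For a relay, \eqref{eq:relay} gives $g_j(r)\geq r$ in this range. Hence $\Lip(g_j)\leq1$, while $\varepsilon_j/\varepsilon_{j-1}=\gamma$. For a gate, $\Lip(g_j)\leq\sqrt2/\delta\leq\gamma^N$ by \eqref{eq:N}, while $\varepsilon_j/\varepsilon_{j-1}=\gamma^{1-N}$. In both cases $\varepsilon_j\Lip(g_j)\leq\gamma\varepsilon_{j-1}$. If $\tilde\sigma$ denotes \eqref{eq:sigma} without the factor $\varphi$, then
\[
|\tilde\sigma(u)-\tilde\sigma(u')|^2
\leq\sum_j\varepsilon_j^2\Lip(g_j)^2\,\frac{|(u-u')^{j-1}|^2}{G\varepsilon_{j-1}^2}
\leq\frac{\gamma^2}{G}|u-u'|^2 .
\]
Since $|\tilde\sigma|\leq\varepsilon\gamma^N\sqrt{2J}$, we get $\Lip(\sigma)\leq\gamma G^{-1/2}+\varepsilon\gamma^N\sqrt{2J}\Lip(\varphi)$. This is at most $\Lambda$ for small $\varepsilon$.
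\end{proof}

We fix such an $\varepsilon$. From now on, the constants $C,C_1,c_1$ depend only on $a$ and $\Lambda$.

\subsection{Initial conditions}\label{subsec:initial}
Our initial states are prepared from a field $\xi:\Z^d\to\{0,1\}$. We start at time $-R$ from the constant configuration $\theta$. During $[-R,0)$, colony $x$ uses the coefficient \eqref{eq:sigma} with every $F_j(s_{j-1}(u))$ replaced by $\xi(x)$. From time zero onwards, $X$ solves \eqref{eq:sde}. Define
\[
\beta_j(x,t):=\begin{cases}F_j(s_{j-1}(X_t(x)))&t\geq0,\\ \xi(x)&-R\leq t<0,\end{cases}
\qquad h_j(x,t):=\varphi(X_t(x))^2\big(1+\beta_j(x,t)\big),
\]
and $h_j(x,t):=0$ for $t<-R$. Then $0\leq h_j\leq2$, and for all $t\geq-R$,
\begin{equation}\label{eq:blocks}
\frac{X_t^j(x)-\theta^j}{\varepsilon_j}=\sum_y\int_{-R}^tp_{t-r}(y-x)\Big(\frac{h_j(y,r)}{b_j}\Big)^{1/2}dB_r^j(y).
\end{equation}
Until Section~\ref{subsec:conclusion}, the field $\xi$ is deterministic. All estimates are uniform in $\xi$.

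\section{Semimartingale decomposition of the squared distances}\label{sec:martingale}

\subsection{Pathwise covariance identity}
For $z=(x,t)$ with $t\geq-R$, define the error $M_j(z)$ by
\begin{equation}\label{eq:identity}
s_j(X_t(x))=(w*h_j)(z)+M_j(z).
\end{equation}
We call $z$ a \emph{fault} if $|M_j(z)|>\eta$ for some $j$. There are no faults before time $-R$. If $z$ is not a fault, then $s_j(X_t(x))\leq3$ for all $j$, and Lemma~\ref{lem:lipschitz} gives
\begin{equation}\label{eq:nofault}
h_j(z)=1+\beta_j(z)\quad\text{for all }j .
\end{equation}

\begin{lemma}\label{lem:faults}
Let $z_1,\dots,z_I$ be space-time points such that $\sum_{l'}\Gamma(z_l-z_{l'})\leq C_1$ for every $l$. Then
\[
\P(z_1,\dots,z_I\text{ are all faults})\leq\Big(2J\exp\Big(-\frac{G\eta^2b}{48C_1}\Big)\Big)^I .
\]
\end{lemma}

\begin{proof}
We may assume that all times are at least $-R$. Fix $z=(x,t)$ and $j$. For $t'\in[-R,t]$, let $U_{t'}$ be the right-hand side of \eqref{eq:blocks} with the upper limit of integration replaced by $t'$. This is a continuous martingale in $\R^{b_j}$. By It\^o's formula,
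\[
\frac{|U_{t'}|^2}{G}=\frac1G\sum_y\int_{-R}^{t'}p_{t-r}(y-x)^2h_j(y,r)\,dr+\mathcal M_{t'},
\]
where
\[
\mathcal M_{t'}=\frac2G\sum_y\int_{-R}^{t'}p_{t-r}(y-x)\Big(\frac{h_j(y,r)}{b_j}\Big)^{1/2}\langle U_r,dB_r^j(y)\rangle .
\]
Comparing with \eqref{eq:identity}, we see that $\mathcal M_t=M_j(z)$ almost surely.

We stop $\mathcal M$ when $|\mathcal M|$ first reaches $\eta$, and denote the terminal value by $\widehat M_j(z)$. Before stopping, $|U_r|^2\leq(2+\eta)G\leq3G$. Hence the integrand of the stopped martingale with respect to $dB_r(y)$ has norm at most
\begin{equation}\label{eq:integrand}
\Big(\frac{24}{bG}\Big)^{1/2}p_{t-r}(y-x)\mathbf 1_{\{r<t\}} .
\end{equation}

If all $z_l$ are faults, there are blocks $j_l$ and signs $\varsigma_l$ such that $\sum_l\varsigma_l\widehat M_{j_l}(z_l)=I\eta$. For each of the $(2J)^I$ choices, this sum is the terminal value of a continuous martingale started at zero. By \eqref{eq:integrand} and the Chapman--Kolmogorov equation, its quadratic variation is at most
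\[
\frac{24}{bG}\sum_{l,l'}\Gamma(z_l-z_{l'})\leq\frac{24C_1I}{bG}.
\]
A continuous martingale started at zero with quadratic variation at most $V$ reaches the level $I\eta$ with probability at most $\exp(-I^2\eta^2/2V)$. A union bound completes the proof.
\end{proof}

\subsection{Bound on sparse patterns of faults}
We call $(x,n)\in\Z^d\times\Z$ \emph{defective} if the set of $t\in[n,n+1)$ for which $(x,t)$ is a fault has Lebesgue measure greater than
\[
\eta':=\frac{\eta G}{(2R+1)^d(R+1)} .
\]
The density of $w$ is at most $1/G$. Consequently,
\begin{equation}\label{eq:fewfaults}
(w_R*\mathbf 1_{\mathrm{fault}})(z)\leq\eta\quad\text{if }B(z,R+1)\text{ contains no defective point.}
\end{equation}

\begin{definition}
A \emph{$0$-pattern} is a single point of $\Z^d\times\Z$. An \emph{$(n+1)$-pattern} is a union of two $n$-patterns at distance at least $L_n$ from each other, whose total diameter is at most $4AL_{n+1}$. An \emph{$n$-defect} is an $n$-pattern consisting of defective points.
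\end{definition}

Let $\mathcal G(z)$ be the event that $z$ is not a fault and that, for every $n\geq0$, no $n$-defect meets $B(z,L_{n+1})$.

\begin{lemma}\label{lem:good}
There is $b_0=b_0(a,\Lambda)$ such that $\P(\mathcal G(z))\geq7/8$ for all $z$ whenever $b\geq b_0$.
\end{lemma}

\begin{proof}
Fix an $n$-pattern. For each of its $2^n$ points choose a time in the corresponding unit interval, and call the resulting points $z_l$. Seen from any one of them, the others split into groups of sizes $2^0,\dots,2^{n-1}$, where the group of size $2^{n'}$ is at distance at least $L_{n'}-1$. By \eqref{eq:Gamma},
\[
\sum_{l'}\Gamma(z_l-z_{l'})\leq C\Big(1+\sum_{n'\geq0}2^{n'}L_{n'}^{-2/5}\Big)=:C_1<\infty .
\]
We apply Markov's inequality to the product of the $2^n$ Lebesgue measures of fault times. By Fubini's theorem and Lemma~\ref{lem:faults}, the pattern is a defect with probability at most $(2Je^{-c_1b}/\eta')^{2^n}$, where $c_1>0$.

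The number $\mathcal N_n$ of $n$-patterns containing a given point satisfies $\mathcal N_0=1$ and $\mathcal N_{n+1}\leq(8AL_{n+1}+1)^{d+1}\mathcal N_n^2$. As $\sum_n2^{-n}\log L_n<\infty$, we get $\mathcal N_n\leq C^{2^n}$. The number of lattice points in $B(z,L_{n+1})$ obeys a bound of the same form. Therefore
\[
1-\P(\mathcal G(z))\leq2Je^{-c_1b}+\sum_{n\geq0}\big(Ce^{-c_1b}\big)^{2^n},
\]
which tends to zero as $b\to\infty$.
\end{proof}

We set $k_0:=Jb_0$ and assume from now on that $k\geq k_0$.

\section{Erosion}\label{sec:erosion}
This section is deterministic. We fix a realisation of the process and a phase $i\in\{0,1\}$. The deviation from this phase is
\[
D_j(x,t):=\begin{cases}|\beta_j(x,t)-i|&\text{if }t\geq0\text{ and }(x,t)\text{ is not a fault},\\0&\text{otherwise.}\end{cases}
\]
We will show that a deviation can be traced backwards in time, while moving in the direction $\ell_i$ or $-\ell_i$ as we please.

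\subsection{Passage through the blocks}
A point $z=(x,t)$ is \emph{regular} if $(w_R*\mathbf 1_{\mathrm{fault}})(z)\leq\eta$ and, in case $t<R$, also $\xi(y)=i$ for all $|y-x|\leq R$. We write $\tau_q^0:=\tau_q$ and $\tau_q^1:=1-\tau_q$.

\begin{lemma}\label{lem:gate}
Suppose that $D_{qN}(z)>0$ and that all points of $B(z,NR)$ are regular. Let $Y\subset\Z^d$ satisfy $\kappa_N(Y^c)<\tau_q^i-2\delta$. Then there are $y\in Y$ with $|y|\leq NR$ and $r\in[N/R,NR]$ such that $D_{(q-1)N}(x+y,t-r)>0$.
\end{lemma}

\begin{proof}
Consider first a regular point $z'=(x',t')$ with $t'\geq0$ which is not a fault. We have $|h_j-1-i|\leq2$ everywhere. By \eqref{eq:nofault} and regularity, $|h_j-1-i|=D_j$ at every point which contributes to $(w_R*h_j)(z')$ and is not a fault. The mass of $w-w_R$ and the $w_R$-mass of faults are each at most $\eta$. Hence \eqref{eq:identity} gives
\begin{equation}\label{eq:onelayer}
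|s_j(X_{t'}(x'))-1-i|\leq(w_R*D_j)(z')+5\eta .
\end{equation}
If $j+1$ is a relay, \eqref{eq:relay} and \eqref{eq:onelayer} imply
\begin{equation}\label{eq:relaybound}
D_{j+1}(z')\leq(w_R*D_j)(z')+6\eta .
\end{equation}
This holds at all regular points, since the left-hand side vanishes at faults and at negative times.

Now $D_{qN}(z)>0$ implies that $t\geq0$, that $z$ is not a fault and, by the form of $F_{qN}$, that $|s_{qN-1}(X_t(x))-1-i|\geq\tau_q^i-\delta$. We apply \eqref{eq:onelayer} once and \eqref{eq:relaybound} to each of the $N-1$ preceding relays. Since $6N\eta=\delta$, we obtain
\[
(w_R^{*N}*D_{(q-1)N})(z)\geq\tau_q^i-2\delta .
\]
The spatial marginal of $w_R^{*N}$ is dominated by $\kappa_N$, and $D_{(q-1)N}\leq1$. Thus displacements outside $Y$ cannot account for the whole of this integral.
\end{proof}

We say that $z'=(x',t')$ is a \emph{$\pm$-step from $z=(x,t)$ with speed $v'$} if its duration $\Delta:=t-t'$ is positive and
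\[
|x'-x|\leq\rho\Delta,\qquad\pm\ell_i(x'-x)\geq v'\Delta .
\]
A concatenation of steps with the same sign and speed is again such a step. With $\Xi:=\{y:\xi(y)\neq i\}$ and $\dist(x,\emptyset)=\infty$, define
\[
W:=\{z:D_0(z)>0\}\cup\{(x,t):t<0,\ \dist(x,\Xi)\leq2S+1+|t|\}.
\]
The second set allows us to continue a sequence of steps after it has reached the initial field.

\begin{lemma}\label{lem:cycle}
Suppose that $z\in W$ and that $B(z,3S)$ contains no defective point. For each sign, there is a $\pm$-step from $z$ to a point of $W$, with speed $v$ and duration in $[1/R,2S]$.
\end{lemma}

\begin{proof}
If $t<0$, we take $z'=(x\pm e_1,t-1)$. If $0\leq t<2S$ and $\dist(x,\Xi)\leq2S$, we take $z'=(x\pm e_1,t-2S)$. Both choices work because $\ell_i(e_1)\geq c=2Sv$.

In the remaining case, $D_0(z)>0$, and all points of $B(z,S)$ are regular by \eqref{eq:fewfaults}. We apply Lemma~\ref{lem:gate} successively to the gates $q=0,m-1,\dots,1$, with the following sets $Y$. The entries of the third column come from \eqref{eq:halfspaces}.
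\[
\begin{array}{l|l|l|l}
 & Y & \kappa_N(Y^c)\text{ is at most} & \tau_q^i-2\delta\\ \hline
i=0,\ q=0 & \{\pm\ell_0>0\} & 1-6\delta & 1-5\delta\\
i=0,\ q\neq0 & \{\pm\ell_0\geq0\} & \alpha & \alpha+\delta\\
i=1,\ q=0 & \Z^d & 0 & \delta\\
i=1,\ q\neq0 & \{\pm\ell_1>0\} & 1-\alpha-6\delta & 1-\alpha-5\delta
\end{array}
\]
We arrive at a point $z'$ with $D_0(z')>0$, $|x'-x|\leq S$ and $1/R\leq t-t'\leq S$. For $i=0$ we have $\pm\ell_0(x'-x)\geq1\geq c$. For $i=1$ we have $\pm\ell_1(x'-x)\geq(m-1)c-NR\geq c$. The claim follows from the definitions of $\rho$ and $v$.
\end{proof}

\subsection{Renormalisation}
Set $W_0:=W$ and
\[
W_{n+1}:=\{z\in W_n:\text{no $n$-defect meets }B(z,QL_n)\}.
\]

\begin{lemma}\label{lem:renormalisation}
Suppose that $z\in W_n$ and that no $n$-defect meets $B(z,AL_n)$. For each sign, there is a $\pm$-step from $z$ to a point of $W_n$, with speed $v_n$ and duration in $[L_n,2L_n]$.
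\end{lemma}

\begin{proof}
For $n=0$, we concatenate steps from Lemma~\ref{lem:cycle} until the total duration is at least $L_0$. This is possible as $\rho L_0+3S\leq AL_0$, and the total duration is at most $L_0+2S\leq2L_0$.

Assume the claim for $n$, and call the steps it provides \emph{$n$-steps}. Let $z=(x,t)\in W_{n+1}$ be such that no $(n+1)$-defect meets $B(z,AL_{n+1})$. We treat the sign $+$; the other sign is symmetric. We will build a chain of $n$-steps from $z$ and stop it once its total duration exceeds $2L_{n+1}$. Any such chain stays within distance $3\rho L_{n+1}$ of $z$. Hence the balls of radius $QL_n$ around its points lie in $B(z,AL_{n+1})$.

\emph{Locating the defects.} If no $n$-defect meets $B(z,AL_{n+1})$, it suffices to concatenate $n$-steps of sign $+$. Otherwise, let $z_*=(x_*,t_*)$ be a point of such a defect. The union of any two $n$-defects meeting the ball has diameter at most $2AL_{n+1}+8AL_n\leq4AL_{n+1}$. As it is not an $(n+1)$-defect, the two are at distance less than $L_n$. So all these defects lie in $B(z_*,9AL_n)$. It follows that $n$-steps of both signs are available from every point of the chain outside
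\[
\mathcal U:=B(z_*,10AL_n).
\]

\emph{Avoiding the defects.} Suppose first that $t<t_*+HL_n$. We claim that a chain of sign $+$ never enters $\mathcal U$. This is clear if $t<t_*-10AL_n$. Otherwise $|t-t_*|\leq HL_n<QL_n$, and $z\in W_{n+1}$ forces $|x-x_*|>QL_n$. As long as its time is at least $t_*-10AL_n$, the chain has moved by at most $3\rho HL_n=(Q-10A)L_n$, which proves the claim.

Suppose now that $t\geq t_*+HL_n$. We use the sign $+$ until we reach a point with time in $[t_*+HL_n,t_*+(H+2)L_n)$. From this point we consider two chains, one with sign $+$ and one with sign $-$. If they entered $\mathcal U$ at positions $x_+$ and $x_-$, each would have lasted at least $(H-10A)L_n$. Since $v_n\geq v/2$, we would get
\[
20AL_n\geq\ell_i(x_+-x_-)\geq v(H-10A)L_n\geq21AL_n,
\]
which is absurd. So one of the two avoids $\mathcal U$. We follow it until its time is less than $t_*-10AL_n$, and then resume with the sign $+$.

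In both cases the chain avoids $\mathcal U$, and its steps of sign $-$ have total duration at most $(H+10A+4)L_n\leq3HL_n$.

\emph{Choosing the endpoint.} Consecutive times along the chain differ by at most $2L_n$, and $L_{n+1}\geq10QL_n$. Thus the chain contains a point $z'=(x',t')$ with
\[
\Delta:=t-t'\in[L_{n+1},2L_{n+1}],\qquad|t'-t_*|>(Q+9A)L_n .
\]
No $n$-defect meets $B(z',QL_n)$, so $z'\in W_{n+1}$. We have $|x'-x|\leq\rho\Delta$. A step of sign $-$ loses at most $\rho+v_n\leq2\rho$ per unit of time compared with the speed $v_n$. By \eqref{eq:speeds},
\[
\ell_i(x'-x)\geq v_n\Delta-6\rho HL_n\geq v_{n+1}\Delta .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A plate selects the phase}
The next result shows that a thin plate in the initial field determines the phase in a much larger region.

\begin{proposition}\label{prop:plate}
Let $i\in\{0,1\}$, $n\geq0$, $0\leq t\leq L_{n+1}/(4\rho)$ and $y_0\in\Z^d$ with $|y_0|\leq vt/2$. Suppose that
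\begin{equation}\label{eq:plate}
\xi(y)=i\quad\text{whenever }|y|\leq L_{n+1}\text{ and }|\ell_i(y-y_0)|\leq5\rho L_n .
\end{equation}
Then $\P\big(f(X_t(0))\neq i\big)\leq1/8$.
\end{proposition}

\begin{proof}
Let $z=(0,t)$. By Lemma~\ref{lem:good}, it suffices to show that $f(X_t(0))=i$ on $\mathcal G(z)$. Suppose otherwise. As $f(X_t(0))=\beta_0(z)$ and $z$ is not a fault, we have $z\in W$. Since $QL_l\leq L_{l+1}$ for all $l$, we even have $z\in W_n$.

Starting from $z$, we take $n$-steps until the time becomes negative. They are available by Lemma~\ref{lem:renormalisation}, because each starts within distance $\rho t\leq L_{n+1}/4$ of $z$ and no $n$-defect meets $B(z,L_{n+1})$. At the position $x$, we choose the sign $+$ if $\ell_i(x-y_0)\leq0$ and the sign $-$ otherwise. A step of duration $\Delta$ then either reduces $|\ell_i(x-y_0)|$ by at least $v\Delta/2$, or ends with this quantity at most $2\rho L_n$. Its initial value is at most $vt/2$, and the total duration exceeds $t$. Hence the final point $(x',t')\in W$ satisfies
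\[
-2L_n\leq t'<0,\qquad|\ell_i(x'-y_0)|\leq2\rho L_n,\qquad|x'|\leq L_{n+1}/4+2\rho L_n .
\]
By the definition of $W$, there is $y$ with $\xi(y)\neq i$ and $|y-x'|\leq2S+1+2L_n\leq3L_n$. This contradicts \eqref{eq:plate}.
\end{proof}

\subsection{Conclusion of the proof}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We take $\sigma$ and $f$ from \eqref{eq:sigma}. The stated properties of $\sigma$ were verified in Section~\ref{sec:construction}.

\emph{Part (ii).} Let $\xi\equiv i$. For any $t\geq0$, Proposition~\ref{prop:plate} applies with $y_0=0$ and $n$ large. Thus $|\E f(X_t(0))-i|\leq1/8$ for all $t\geq0$. Any limit point $\nu_i$ provided by Lemma~\ref{lem:equilibria} has the required properties.

\emph{Part (i).} Let $i_n:=n\bmod2$. Independently for all $n\geq1$ and $y_0\in\Z^d$, and independently of the Brownian motions, we place the \emph{plate of level $n$}
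\[
\{y:|y-y_0|\leq2L_{n+1},\ |\ell_{i_n}(y-y_0)|\leq5\rho L_n\}
\]
with probability $\min\{1,n^{2d+1}L_{n+1}^{-d}\}$.

Such a plate meets $\{|y|\leq L_n\}$ only if $|y_0|\leq3L_{n+1}$ and $|\ell_{i_n}(y_0)|\leq(5\rho+1)L_n$. As $\ell_{i_n}(e_1)\geq1/3$, there are at most $CL_{n+1}^{d-1}L_n$ such centres. Hence
\begin{equation}\label{eq:summable}
\P\big(\text{a plate of level $n$ meets }\{|y|\leq L_n\}\big)\leq Cn^{2d+1}L_n/L_{n+1},
\end{equation}
which is summable in $n$. By the Borel--Cantelli lemma, almost surely each site is covered by plates of only finitely many levels. We set $\xi(y):=i_n$ if $n$ is the highest level covering $y$, and $\xi(y):=0$ if $y$ is not covered.

Let $X_0$ be prepared from $\xi$ as in Section~\ref{subsec:initial}. It is a translation equivariant function of the plates and of the Brownian increments on $[-R,0]$. It is therefore a factor of an i.i.d.\ field, and its law belongs to $\mathcal T_\theta$ by Lemma~\ref{lem:equilibria}.

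For large $n$, with probability at least $1-e^{-n}$ there is a plate of level $n$ whose centre satisfies $|y_0|\leq L_{n+1}/n^2$. By \eqref{eq:summable}, with probability tending to one no plate of a higher level meets $\{|y|\leq L_{n+1}\}$. On the intersection of these events, \eqref{eq:plate} holds with $i=i_n$. We condition on the plates and apply Proposition~\ref{prop:plate}. As $n\to\infty$, this gives
\[
|\E f(X_t(0))-i_n|\leq\frac18+o(1)\qquad\text{uniformly for }\frac{2L_{n+1}}{vn^2}\leq t\leq T_n:=\frac{L_{n+1}}{4\rho}.
\]
These times make up all but a fraction $O(n^{-2})$ of $[0,T_n]$. The two bounds in (i) follow by letting $n\to\infty$ along even and along odd integers.
\end{proof}

\appendix
\section{Properties of the model}\label{app}

\subsection{Decay of correlations}
Under Assumption~\ref{ass}, the local limit theorem gives $p_r(x)\leq C(1+r)^{-3/2}$. Hence $\Gamma(x,t)\leq C(1+|t|)^{-1/2}$. For $x\neq0$, Chebyshev's inequality also gives $p_r(x)\leq Cr/|x|^2$. Splitting the integral at $r=|x|^{4/5}$, we obtain
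\[
\Gamma(x,t)\leq\int_0^\infty p_r(x)\,dr\leq C|x|^{-2}|x|^{8/5}+C|x|^{-2/5}=2C|x|^{-2/5}.
\]
Together, these bounds prove \eqref{eq:Gamma}.

\subsection{Invariance of the state space}
Extending an admissible coefficient by zero gives a bounded Lipschitz function on $\R^k$, for which we solve \eqref{eq:mild}. Let $\{u:\langle e,u\rangle\leq r\}$ be a half-space containing $K$. Let $g$ be a smooth convex function with bounded first and second derivatives which vanishes exactly on $(-\infty,r]$, and put $\psi(u)=g(\langle e,u\rangle)$.

The derivatives of $\psi$ vanish wherever $\sigma\neq0$. By It\^o's formula and convexity, $\Psi_t(x):=\E\psi(X_t(x))$ satisfies
\[
\partial_t\Psi_t(x)\leq\sum_ya(y-x)\big(\Psi_t(y)-\Psi_t(x)\big).
\]
Hence $\Psi_t\leq P_t\Psi_0=0$. Since $K$ is an intersection of countably many half-spaces and the paths are continuous, $X$ stays in $K^{\Z^d}$. The same argument covers the site-dependent coefficients of Section~\ref{subsec:initial}.

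\end{document}
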